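\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\OM}{\Omega}
\newcommand{\Hext}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{\it Remark}

\title{Analysis of asynchronous optimized Schwarz methods with cross points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an asynchronous Schwarz method each subdomain proceeds with whatever
interface data it has received. For optimized Robin transmission
conditions, the existing convergence theory relies on separation of
variables, and the case of general decompositions has remained open. We
study this question in two dimensions for a hybridized two-point
discretization. We show that the usual optimized parameters are not
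safe at cross points: for the Poisson equation on any non-square
rectangle cut into four equal parts, bounded delays cause exponential
divergence on all sufficiently fine meshes. We then construct a Robin
parameter which grows towards the cross points and leaves the fixed
point unchanged. With this parameter the method converges for arbitrary
delays, arbitrary polygonal decompositions and rough coefficients, with
the factor $1-O(\sqrt h)$ of the synchronous optimized method. No
overlap, damping or knowledge of the delays is needed.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Asynchronous OSM}{Asynchronous OSM}

\section{Introduction}
Let $\OM\subset\mathbb{R}^2$ be a polygon, and let $u$ be the weak solution of
\begin{equation}\label{eq:pde}
 -\nabla\cdot(a(x)\nabla u)=f\quad\text{in }\OM,\qquad u=0\quad\text{on }\partial\OM,
\end{equation}
where $a$ is bounded and uniformly positive. The non-overlapping
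Schwarz method of Lions \cite{lions} solves (\ref{eq:pde}) repeatedly on
subdomains $\OM_i$, with the conditions
\begin{equation}\label{eq:robin}
 (a\,\partial_{n_i}+p)\,u_i^{(t)}=(a\,\partial_{n_i}+p)\,u_j^{(s)}
 \quad\text{on }\partial\OM_i\cap\partial\OM_j ,
\end{equation}
where $s=t-1$. On a mesh of size $h$ the choice $p\approx h^{-1/2}$ gives the
convergence factor $1-O(\sqrt h)$, and one speaks of an optimized Schwarz
method (OSM), see \cite{ganderos,qin}. In the \emph{asynchronous} method
$s$ is any earlier time, which may change from one interface to another
and from one step to the next. No processor then waits for its
neighbors; for parallel experiments see \cite{msv,yamazaki}.

The classical theory of such iterations asks for a contraction in a
weighted maximum norm \cite{chazan,frommer}. It applies to block Jacobi
methods for M-matrices, whose factor is $1-O(h)$. The convergence of OSM
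on the other hand comes from an energy identity, which is lost as soon
as a message is used twice. Magoul\`es, Szyld and Venet \cite{msv} proved
asynchronous convergence of OSM for strip decompositions of the plane by
Fourier analysis, and overlapping strips in a rectangle were treated in
\cite{elhaddad}. For overlapping rectangular arrays, Garay, Magoul\`es
and Szyld \cite{garay} reduced convergence to a spectral condition on an
operator acting on generalized Fourier coefficients. To our knowledge it
was not known whether asynchronous OSM converges on general
decompositions, nor whether any Robin parameter retains the factor
$1-O(\sqrt h)$ there.

Our starting point is the analysis by Gander and Hajian \cite{gh1,gh2} of
synchronous Schwarz methods for a hybridizable interior penalty
discretization. They duplicate the interface unknown, so that the Robin
parameter of the solver can differ from the penalty of the
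discretization while the fixed point stays the same. The unknowns live
on edges, so none is placed at a cross point, and convergence follows
from bounds on the local Schur complements alone. We use the same freedom
to let the parameter vary from edge to edge, and we apply the Schur
complement argument to each face separately.

We prove two results. Theorem \ref{thm:div} shows that asynchronous OSM
can diverge whenever the horizontal and vertical faces at a rectangular
cross point carry constant parameters of optimized size in a fixed ratio
different from one. Theorem \ref{thm:conv} shows that a parameter which
behaves like
\begin{equation}\label{eq:pintro}
 p(x)\approx \frac{h^{-1/2}}{r(x)\,(1+|\log r(x)|)^2},
\end{equation}
where $r$ is the distance to the subdomain vertices, gives the factor
$1-O(\sqrt h)$ for all delays. The reason is that the exchange across one
face, although it is not monotone, is close to a monotone evolution in a
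norm which tolerates arbitrary bounded input from the other faces.
Parameters adapted to corners and cross points were used earlier to
accelerate synchronous methods \cite{chniti,kwok}.

Section \ref{sec:disc} introduces the discretization and its Schur
complements, and Section \ref{sec:tools} collects the estimates we need
for them. In Section \ref{sec:async} we define the asynchronous algorithm
and prove divergence for constant parameters. Section \ref{sec:graded}
contains the convergence analysis for (\ref{eq:pintro}). One pointwise
estimate is deferred to the Appendix.

\section{Hybridized two-point method}\label{sec:disc}

\subsection{Notation}
Let $\OM$ be a Lipschitz polygon of diameter one, divided into simply
connected Lipschitz polygons $\OM_i$. We fix a finite set $\mathcal V$ of
\emph{vertices} which contains the corners of all subdomains and all
points where three of the sets $\overline\OM_i$,
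$\mathbb{R}^2\setminus\OM$ meet. The vertices cut each $\partial\OM_i$ into
straight \emph{sides}. A side which does not lie on $\partial\OM$ is shared
by two subdomains and is called a \emph{face}. We set
\[
 r(x):=\dist(x,\mathcal V),\qquad \ell(x):=\ell_0+|\log r(x)|,
\]
where the constant $\ell_0\ge1$ is fixed in Lemma \ref{lem:weights}.

We use a conforming mesh of convex polygons which resolves the subdomains
and the vertices. Each cell $K$ has diameter at most $h$, edges of length
at least $ch$, and a center $x_K$ with $\dist(x_K,\partial K)\ge ch$. The
\emph{nodes} are the cell centers and the edge midpoints, and a
\emph{link} joins the center of a cell to one of its edge midpoints. We
identify a side with its set of nodes. The nodes on the faces of $\OM_i$
form $\Gamma_i$, and $\Gamma:=\bigcup_i\Gamma_i$.

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the Euclidean inner product
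and norm of real or complex nodal vectors, and
$\norm{v}_w^2:=\sum_x w(x)|v(x)|^2$ for a weight $w>0$. Functions act on
vectors by nodewise multiplication. The symbols $\lesssim$ and $\approx$
hide constants which may depend on the decomposition, the mesh regularity
and the bounds in (\ref{eq:form}) below, but not on $h$ or on the delays.
We assume that $h$ is small compared with the subdomains. Note that
$r\gtrsim h$ at every node.

\subsection{Hybridizable formulation}
A discrete function has a value $u_K$ in each cell and a value $u_e$ on
each edge. Let
\begin{equation}\label{eq:form}
 a_i(u,v):=\sum_{K\subset\OM_i}\sum_{e\subset\partial K}
 \mu_{K,e}(u_K-u_e)\overline{(v_K-v_e)},\qquad \mu_{K,e}\approx1 .
\end{equation}
The discrete solution $u_h$ vanishes on $\partial\OM$ and satisfies
$\sum_ia_i(u_h,v)=\sum_K\bar v_K\int_Kf$ for all $v$ which vanish on
$\partial\OM$. The form (\ref{eq:form}) is what remains of the hybridizable
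interior penalty form when the polynomial degree is zero. With
$\mu_{K,e}=a_K|e|/\dist(x_K,e)$ on an orthogonal mesh it is the two-point
finite volume scheme \cite{egh}, and on rectangles it is the cell-centered
five-point scheme. Our convergence proof uses only $\mu_{K,e}\approx1$.

\subsection{Schur complement formulation}
For $\lambda$ on $\Gamma_i$, let $\Hext_i\lambda$ be the extension to the nodes
of $\overline\OM_i$ which vanishes on $\partial\OM$ and has minimal energy
$a_i$. The local Schur complement is given by
$(S_i\lambda,\varphi):=a_i(\Hext_i\lambda,\Hext_i\varphi)$. After extension by
zero, the trace $\lambda_h$ of $u_h$ solves
\[
 S\lambda_h=\sum_ib_i,\qquad S:=\sum_iS_i,
\]
where $b_i$ is the condensed load of $\OM_i$. By the maximum principle the
off-diagonal entries of $S_i$ are nonpositive and $S_i1\ge0$.

Let $S_i^F$ be the diagonal block of $S_i$ which belongs to the face $F$,
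and write $S_i=\operatorname{diag}_F(S_i^F)-O_i$. The matrix $O_i$ couples
different faces and has nonnegative entries. We put $O:=\sum_iO_i$. On
the face $F$ between $\OM_i$ and $\OM_j$ we define
\begin{equation}\label{eq:kappa}
 \kappa_i:=S_i^F1,\qquad \kappa:=\kappa_i+\kappa_j+\frac hr,\qquad
 |\lambda|_F^2:=\big((S_i^F+S_j^F)\lambda,\lambda\big).
\end{equation}
Since $S_i1\ge0$, we have $O1\le\kappa$ and therefore
$(O\lambda,\lambda)\le\norm{\lambda}_\kappa^2$.

\section{Estimates for the Schur complements}\label{sec:tools}
This section provides two kinds of information. The diagonal blocks
$S_i^F$ stay coercive when they are weighted with powers of $\ell$, and the
coupling $O$ maps all vectors of unit norm below one fixed envelope.

\subsection{Estimates for the diagonal blocks}
\begin{lemma}\label{lem:hardy}
Let $F$ be a face of $\OM_i$. If $v$ vanishes on $\partial\OM_i\setminus F$, then
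\begin{equation}\label{eq:hardy}
 \norm{(h/r)v}^2\lesssim a_i(v,v).
\end{equation}
For $\lambda$ on $F$ and $\varphi$ on $\Gamma$ we have
\begin{gather}
 \norm{\lambda}_\kappa^2\lesssim(S_i^F\lambda,\lambda)\approx|\lambda|_F^2
 \lesssim\norm{\lambda}^2,\label{eq:face}\\
 |\ell^{-1}|_F\lesssim1,\qquad
 \norm{\varphi}_{\kappa\ell^{-2}}^2\lesssim(S\varphi,\varphi).\label{eq:global}
\end{gather}
\end{lemma}
\begin{proof}
Divide each cell into the triangles spanned by its center, an edge midpoint
and an endpoint of that edge. We interpolate $v$ by a continuous piecewise
linear function, taking at each mesh vertex the value of an adjacent edge.
On the boundary we choose a boundary edge, and one outside $F$ whenever
possible. The squared $H^1$ seminorm of the interpolant is
$\approx a_i(v,v)$. Every vertex on $\partial\OM_i$ lies on a side where $v$
vanishes, so (\ref{eq:hardy}) is Hardy's inequality in a sector.

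By the trace theorem and the finite element extension theorem
\cite[Chapter 4]{widlund}, both $(S_i^F\lambda,\lambda)$ and
$(S_j^F\lambda,\lambda)$ are equivalent to the squared $H^{1/2}_{00}(F)$ norm
of the interpolant of $\lambda$, which dominates $\norm{\lambda}_{h/r}^2$. The
sign pattern of $S_i^F$ gives
$(S_i^F\lambda,\lambda)\ge\norm{\lambda}^2_{\kappa_i}$, and extension by zero
gives the upper bound in (\ref{eq:face}).

Let $\zeta:=d'/(d+d')$, where $d$ and $d'$ are the distances to $F$ and to
$\partial\OM_i\setminus F$. Since $d+d'\gtrsim r$, the function $\zeta$ changes
by $O(h/r)$ along a link. For any $v$ on $\overline\OM_i$ we can use
$\zeta v/\ell$ as an extension of $(v/\ell)|_F$, and obtain
\[
 |v/\ell|_F^2\lesssim a_i(v,v)+\norm{hv/(r\ell)}^2 .
\]
The choice $v=1$ proves the first part of (\ref{eq:global}), because
$\int_0^1dr/(r\ell^2)<\infty$. For the second part take $v=\Hext_i\varphi$, use
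(\ref{eq:face}), and apply the critical Hardy inequality
$\int_\OM|v|^2/(r\ell)^2\lesssim\int_\OM|\nabla v|^2$ to the global
interpolant in $H_0^1(\OM)$.
\end{proof}

The next lemma is a weighted energy estimate of Agmon type.

\begin{lemma}\label{lem:weights}
Let $\ell_0$ be large enough and $s=\pm3$. If $\lambda$ and $\varphi$ are
supported on faces $F$ and $F'$ of $\OM_i$, possibly equal, then
\begin{equation}\label{eq:weights}
 \Re(S_i\lambda,\ell^{2s}\lambda)\gtrsim|\ell^s\lambda|_F^2,\qquad
 |(S_i\lambda,\varphi)|\lesssim|\ell^s\lambda|_F\,|\ell^{-s}\varphi|_{F'} .
\end{equation}
In particular $\norm{\ell^sS_i^F\lambda}\lesssim|\ell^s\lambda|_F$.
\end{lemma}
\begin{proof}
On a link $xy$ put $\delta:=s\log(\ell(y)/\ell(x))$, so that
$|\delta|\lesssim h/(\ell_0r)$. Up to its weight, this link contributes
\[
 -\sinh\delta\,(v_x\bar w_y-v_y\bar w_x)-(\cosh\delta-1)(v_x\bar w_y+v_y\bar w_x)
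\]
to $a_i(\ell^{-s}v,\ell^sw)-a_i(v,w)$. The first bracket equals
$v_x(\bar w_y-\bar w_x)-(v_y-v_x)\bar w_x$. If the boundary values of $v$ and
$w$ are supported on $F$ and $F'$, then (\ref{eq:hardy}) gives, for large
$\ell_0$,
\[
 |a_i(\ell^{-s}v,\ell^sw)-a_i(v,w)|\le\tfrac12a_i(v,v)^{1/2}a_i(w,w)^{1/2}.
\]
Take $v:=\ell^s\Hext_i\lambda$. The choice $w=v$ yields
$\Re(S_i\lambda,\ell^{2s}\lambda)\ge\frac12a_i(v,v)\gtrsim|\ell^s\lambda|_F^2$. The
choice $w=\Hext_i(\ell^{-s}\varphi)$ yields
$|(S_i\lambda,\varphi)|\le\frac32a_i(v,v)^{1/2}|\ell^{-s}\varphi|_{F'}$. For
$\varphi=\ell^{2s}\lambda$ the two bounds imply
$a_i(v,v)^{1/2}\le3|\ell^s\lambda|_F$, which proves (\ref{eq:weights}). The
last claim follows by duality from the upper bound in (\ref{eq:face}).
\end{proof}

\subsection{Estimates for the coupling between faces}
We prove in the Appendix that
\begin{equation}\label{eq:kernel}
 O_{xy}\lesssim\kappa(x)\kappa(y)\qquad\text{for all }x,y\in\Gamma .
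\end{equation}
This bound lets us pass from norms to pointwise inequalities.

\begin{lemma}\label{lem:envelope}
For $q\in\{4,-2\}$ there is a vector $E_q\ge0$ with
$\norm{E_q}_{\ell^{q-2}/\kappa}\lesssim1$ such that
$O|\lambda|\le\norm{\lambda}_{\kappa\ell^q}E_q$ at every node, for all $\lambda$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality we can take
$E_q(x)^2:=\sum_yO_{xy}^2/(\kappa(y)\ell(y)^q)$. Then (\ref{eq:kernel}) gives
\[
 \norm{E_q}_{\ell^{q-2}/\kappa}^2\lesssim\sum_{x,y}O_{xy}\ell(x)^{q-2}\ell(y)^{-q}
 =\sum_i\sum_{F\ne F'}\big|\big(S_i(\ell^{-q}1_F),\ell^{q-2}1_{F'}\big)\big| .
\]
By (\ref{eq:weights}) with $s=q-1$ and by (\ref{eq:global}), each term is
$\lesssim|\ell^{-1}|_F|\ell^{-1}|_{F'}\lesssim1$.
\end{proof}

\section{Asynchronous Schwarz methods and the Schur complement}\label{sec:async}
Let $P$ be a positive diagonal matrix on $\Gamma$. Its entry on the edge $e$
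corresponds to $p|e|$ in (\ref{eq:robin}). As in \cite{gh1}, each subdomain
has its own copy $\lambda_i$ of the interface unknown. We denote by
$g_{i,F}^{(t)}$ the message which $\OM_i$ offers on its face $F$ at time $t$.

\begin{algorithm}\label{algo}
Let initial messages $g_{i,F}^{(0)}$ be given. At each time $t=1,2,\dots$
some subdomains are active. An active subdomain $\OM_i$ reads on each of its
faces $F$, shared with $\OM_j$, the message $g|_F:=g_{j,F}^{(s)}$ of some time
$s=s_{i,F}(t)$ with $0\le s<t$. It then computes
\begin{equation}\label{eq:algo}
 (P+S_i)\lambda_i^{(t)}=b_i+g,\qquad
 g_{i,F}^{(t)}:=\big(2P\lambda_i^{(t)}-g\big)\big|_F .
\end{equation}
Inactive subdomains keep their messages.
\end{algorithm}

For every $P$, the messages $g^*_{j,F}:=((P+S_i)\lambda_h-b_i)|_F$ are a fixed
point with $\lambda_i=\lambda_h$. If both links at each interface edge have the
same weight $\mu$, then $P=\mu$ gives block Jacobi for the cell unknowns, and
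$P=\frac{1-\hat p}{1+\hat p}\mu$ gives the optimized method of \cite{gh1}. By
linearity we study the error equations, with $b_i=0$.

We measure progress by the \emph{depth}. Initial messages have depth zero.
The depth of a solve (\ref{eq:algo}), and of the messages it produces, is one
plus the smallest depth of the messages it reads. In the synchronous method
the depth equals $t$. It tends to infinity under the standard conditions of
\cite{frommer}, namely that each subdomain is active infinitely often and
$s_{i,F}(t)\to\infty$. If each subdomain is active at least once in any $D$
consecutive steps and $t-s\le D$, a solve at time $t$ has depth at least
$t/(2D)$.

\subsection{A model cross point}
In the rest of this section we take the five-point scheme for $-\Delta$ on
$(-L_1,L_1)\times(-L_2,L_2)$, with cells of size $h_1\times h_2$, and the four
quadrants as subdomains. The Robin parameter is the constant $p_j$ on
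$\{x_j=0\}$. We consider the regime
\begin{equation}\label{eq:regime}
 p_1/p_2>1\text{ fixed},\qquad p_j\to\infty,\qquad p_jh_j\to0,
\end{equation}
which contains $p_j\approx h^{-1/2}$. We rescale lengths so that $p_1p_2=1$.
Then $p_1$ and $p_2$ are fixed, $h_j\to0$ and $L_j\to\infty$.

Let the initial messages be mirror symmetric, and let all subdomains be
active at all times with the same delays. Each subdomain then reads its own
earlier messages. It is enough to study one quadrant, with faces
$F_j\subset\{x_j=0\}$. A solve applies the matrix $R:=2P(P+S_i)^{-1}-I$, which
is symmetric with respect to $\norm{\cdot}_{1/P}$ and has its spectrum in
$(-1,1)$. We denote this inner product by $\langle\cdot,\cdot\rangle$.

We compute $R$ by expanding in Robin eigenfunctions, as in \cite{garay}. Let
$\gamma_j:=(1+p_jh_j/2)^{-1}$, and measure messages per unit length. If we
eliminate the edge unknowns, an incoming message $g_j$ on $F_j$ becomes the
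source $\gamma_jg_j/h_j$ in the adjacent cells $K$, and the outgoing message is
$(1-2\gamma_j)g_j+2p_j\gamma_ju_K$. The cell matrix is
$X_1\otimes I+I\otimes X_2$, where $X_j$ is the three-point discretization of
$-d^2/dx_j^2$ with first row
$(u_1-u_2)/h_j^2+p_j\gamma_ju_1/h_j$ and a Dirichlet condition at $L_j$. Let
$k^2$ run through its eigenvalues, let $e_{j,k}$ be the eigenvectors
normalized in $L^2(0,L_j)$, and put $\sigma_j:=\sum_ke_{j,k}(1)^2\delta_k$.
Solving the three-term recurrence gives
\begin{equation}\label{eq:weyl}
 m_j(q):=\int\frac{d\sigma_j(k)}{k^2+q^2}
 =\Big(p_j\gamma_j+\frac{q\cosh(n_j\vartheta)}{\sinh((n_j-\frac12)\vartheta)}\Big)^{-1},
\end{equation}
where $n_j=L_j/h_j$ and $2\sinh(\vartheta/2)=h_jq$. We write
$g_1=p_1^{1/2}\sum_qv_1(q)e_{2,q}(1)e_{2,q}$ and
$g_2=p_2^{1/2}\sum_kv_2(k)e_{1,k}(1)e_{1,k}$. This identifies the messages
isometrically with $L^2(\sigma_2)\oplus L^2(\sigma_1)$, and
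\[
 R=\begin{bmatrix}A_1&B\\B^*&A_2\end{bmatrix},\qquad
 (Bv_2)(q)=2\gamma_1\gamma_2\int\frac{v_2(k)\,d\sigma_1(k)}{k^2+q^2},
\]
where $A_j$ is multiplication by $1-2\gamma_j+2p_j\gamma_j^2m_j$. The \emph{limit
model} is defined by
\begin{equation}\label{eq:limit}
 \gamma_j=1,\qquad d\sigma_j=\frac2\pi\frac{k^2\,dk}{p_j^2+k^2},\qquad
 A_j(q)=\frac{p_j-q}{p_j+q}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $v_1,v_2$ be continuous on $(0,\infty)$ and bounded by $C/(1+k^2)$, and let
$Z$ be a fixed polynomial in the blocks of $R$. In the regime
(\ref{eq:regime}), $\langle Zv,v\rangle$ tends to its value in the limit model.
\end{lemma}
\begin{proof}
By (\ref{eq:weyl}), $m_j(q)\to1/(p_j+q)$ at $q=0$ and locally uniformly for
$q>0$. The functions $k^2/(k^2+q^2)$, $q\ge0$, span a dense subspace of
$C[0,\infty]$. Hence the finite measures $k^{-2}\sigma_j$ converge weakly on
$[0,\infty]$ to $\frac2\pi(p_j^2+k^2)^{-1}dk$, which has no mass at $0$ or
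$\infty$. Consider families of functions which are uniformly $O((1+k^2)^{-1})$
and converge locally uniformly on $(0,\infty)$ to a continuous limit. It
follows that $A_j$, $B$ and $B^*$ preserve this class and that inner products
within it converge.
\end{proof}

In particular $R$ is a symmetric contraction in the limit model as well.

\subsection{Analysis of constant Robin parameters}
Following an idea of Chazan and Miranker \cite{chazan}, we use delays to
change signs in the iteration. Here a message can only be delayed as a
whole, so only the signs of whole blocks are at our disposal. For $m\ge0$ let
\[
 W:=\begin{bmatrix}B(B^*B)^mA_2(B^*B)^mB^*&0\\0&0\end{bmatrix},\qquad n:=4m+3 .
\]
This is one of the terms in the block expansion of $R^n$. The next lemma uses
the mechanism by which a weak potential binds a state in two dimensions
\cite{simon}: constants can be cut off at an arbitrarily small cost in energy.

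\begin{lemma}\label{lem:word}
There is an $m$, depending only on $p_1/p_2$, such that $R^n-2W$ has an
eigenvalue larger than one sufficiently far in the regime (\ref{eq:regime}).
\end{lemma}
\begin{proof}
We work in the limit model. Put $t_j:=\log p_j$ and write functions as
$k^{-1}\phi(\log k)$. Up to positive constants, $L^2(\sigma_j)$ becomes
$L^2(\sech(t-t_j)\,dt)$, and
\[
 B\phi=\sech*\big(\sech(\cdot-t_1)\phi\big),\qquad
 B^*\phi=\sech*\big(\sech(\cdot-t_2)\phi\big).
\]
Moreover $A_2=-\tanh((t-t_2)/2)$. The operator $B^*B$ is compact and has a
positive kernel. Its normalized powers, applied to any positive function in
$L^2(\sigma_1)$, therefore converge to its positive principal eigenfunction
$\psi$.

Consider the cone of all $\phi\ge0$ with $\phi(t_2+\tau)\ge\phi(t_2-\tau)$ for
$\tau>0$. It contains $\phi=1$. It is preserved by multiplication with
$\sech(\cdot-t_j)$, since $t_1>t_2$, and by convolution with $\sech$, since this
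kernel is even and decreasing on $(0,\infty)$. Thus $\psi$ lies in the cone. The
weight $\sech(t-t_1)$ is strictly larger at $t_2+\tau$ than at $t_2-\tau$, and we
conclude that $\langle A_2\psi,\psi\rangle<0$.

We return to the variables $k,q$ and set $c_1:=p_2^{1/2}q^{-2}$,
$c_2:=p_1^{1/2}k^{-2}$. This pair represents the constant solution. Direct
integration gives $Bc_2=(1-A_1)c_1$ and $B^*c_1=(1-A_2)c_2$. The latter
function is positive and lies in $L^2(\sigma_1)$. We can therefore fix $m$ with
\[
 \beta:=-\big\langle A_2(B^*B)^mB^*c_1,(B^*B)^mB^*c_1\big\rangle>0 .
\]
Let $\chi$ be $0$ for $k\le e^{-M}$, $1$ for $k\ge1$, and linear in $\log k$ in
between, and put $v:=(\chi c_1,\chi c_2)$. By monotone convergence
$B^*(\chi c_1)\to B^*c_1$ in $L^2(\sigma_1)$, so
$\langle Wv,v\rangle\to-\beta$ as $M\to\infty$. The identities for $c_1,c_2$ give
\[
 \langle(I-R)v,v\rangle=\frac8{\pi^2}\iint
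 \frac{(\chi(k)-\chi(q))^2\,dk\,dq}{(k^2+q^2)(p_1^2+k^2)(p_2^2+q^2)}\le\frac CM,
\]
because $dk\,dq/(k^2+q^2)=\frac12\sech(t-t')\,dt\,dt'$ in logarithmic variables.
Since $1-x^n\le n(1-x)$ on $[-1,1]$, we obtain
\[
 \langle(R^n-2W)v,v\rangle-\langle v,v\rangle\ge-Cn/M-2\langle Wv,v\rangle>0
\]
for large $M$. We fix such an $M$ and apply Lemma \ref{lem:limit}.
\end{proof}

We now realize $R^n-2W$ by delays. Suppose that two message pairs $g$ and $g'$
are available. With $2n$ solves we compute $R^\nu g$ and $R^\nu g'$ for
$1\le\nu\le n$. With $n$ further solves we follow the factors of $W$ from right to
left. The first of these reads $g'$ on $F_1$ and $g$ on $F_2$. The $\nu$th reads
the output of the previous one on the face prescribed by $W$, and
$R^{\nu-1}g$ on the other face. The last output on $F_1$, together with $R^ng$
on $F_2$, is the pair $R^ng+W(g'-g)$. Another $n$ solves produce
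$R^ng'+W(g-g')$. One cycle of $4n$ solves thus multiplies $g-g'$ by $R^n-2W$,
and repeating it requires delays of at most $8n$. We start with $g'=Rg$. Since
$I-R$ is invertible, we can choose $g$ so that $g-g'$ is the eigenvector from
Lemma \ref{lem:word}, and the iteration diverges exponentially.

This schedule reads messages out of order. For a larger ratio $p_1/p_2$ there
is a short schedule which does not. In the limit model take
$v_1:=q^{-1}1_{q<1}$, $v_2:=k^{-1}1_{k>1}$, and put
$J:=\frac12\log(1+p_1^2)$, where $p_1^2=p_1/p_2$. From $1-A_1\le2q/p_1$,
$1+A_2\le2p_2/k$ and $(k^2+q^2)^{-1}\ge k^{-2}(1-q^2/k^2)$ we find
\begin{gather*}
 \langle(1-A_1)v_1,v_1\rangle\le\frac{4J}{\pi p_1},\qquad
 \langle(1+A_2)v_2,v_2\rangle\le\frac{4J}{\pi p_1^3},\\
 \langle Bv_2,v_1\rangle\ge\frac{8(J^2-1/4)}{\pi^2p_1^2}.
\end{gather*}
For $p_1/p_2\ge31$ we have $J>1.73$ and hence $\frac2\pi(J^2-\frac14)>J$. The
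third quantity then exceeds the geometric mean of the first two. Define
\[
 T_1:=\begin{bmatrix}0&0\\0&A_2\end{bmatrix},\qquad T_2:=R-T_1,\qquad
 Q(z):=z^2I-zT_1-T_2 .
\]
We have shown that $Q(-1)$ has a negative direction. By density and Lemma
\ref{lem:limit} the same is eventually true for the discrete problem. As $Q(z)$
is symmetric, and positive definite for $z\to-\infty$, there are $z<-1$ and
$v\ne0$ with $Q(z)v=0$.

The recurrence $G^\nu=T_1G^{\nu-1}+T_2G^{\nu-2}$ is an instance of Algorithm
\ref{algo}. At time $2\nu-1$ we read $(G_1^{\nu-2},G_2^{\nu-2})$ and obtain $G_1^\nu$
on $F_1$. At time $2\nu$ we read $(G_1^{\nu-2},G_2^{\nu-1})$ and obtain $G_2^\nu$ on
$F_2$. Messages are read in order, and $t-s\le5$. The number
$\langle zG^\nu+T_2G^{\nu-1},v\rangle$ is multiplied by $z$ in each step. We may
start with $(G^{-1},G^0)=(g,g)$ or, after one synchronous step, with $(g,Rg)$.
If this number vanished initially for both starts and all $g$, we would have
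$(I-R)v=0$, which is impossible. We have proved the following result.

\begin{theorem}\label{thm:div}
Consider the five-point scheme for the Poisson equation on a rectangle cut
into four equal rectangles, with constant Robin parameters $p_1,p_2$ on the
two cuts and a fixed ratio $p_1/p_2>1$. If the $p_j$ are large enough and the
$p_jh_j$ small enough, there are initial messages and a periodic schedule for
which Algorithm \ref{algo} diverges exponentially. The delays are bounded in
terms of $p_1/p_2$ alone. If $p_1/p_2\ge31$, the messages can be read in order,
with delays of at most five steps.
\end{theorem}

\begin{remark}
On a square mesh, Fourier analysis \cite{ganderos} suggests a parameter
proportional to $(|F|h)^{-1/2}$ on a face of length $|F|$. The theorem applies
to this choice on every non-square rectangle. After stretching one
coordinate it also applies to $-\partial_{11}-\epsilon\,\partial_{22}$ with a single
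optimized parameter for every $\epsilon\ne1$, and its last statement applies for
$\epsilon\le10^{-3}$. In all these cases the synchronous method converges.
\end{remark}

\section{An optimized method which converges for all delays}\label{sec:graded}
We return to the general setting of Section \ref{sec:disc} and choose
\begin{equation}\label{eq:P}
 P:=\frac{N\kappa}{(1+|\log r|)^2}\approx N\kappa\ell^{-2},\qquad
 N:=\alpha h^{-1/2},\quad\alpha\ge1 .
\end{equation}
The term $h/r$ in $\kappa$ gives (\ref{eq:pintro}). The terms $\kappa_i$ and
$\kappa_j$ adapt $P$ to the coefficient and the mesh. They are obtained by
probing with a constant vector \cite{chan}, at the cost of one local Dirichlet
solve each. Hidden constants do not depend on $\alpha$. We put
$\theta:=1-c_0/N$, where the small constant $c_0>0$ is independent of $h$ and
$\alpha$ and is fixed in the course of the proof.

\subsection{Analysis of the exchange across one face}
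We fix a face $F$ and, in this subsection, write $S_1,S_2$ for its two blocks
$S_i^F,S_j^F$. The first lemma is a weighted form of the two subdomain
contraction estimate of \cite{gh1}.

\begin{lemma}\label{lem:step}
Let $s=\pm3$ and $j\in\{1,2\}$. For all $u$ on $F$,
\begin{equation}\label{eq:two}
 \norm{u}_{\ell^{2s}P}^2\lesssim N|\ell^su|_F^2,\qquad
 \norm{S_ju}_{\ell^{18}/P}^2\lesssim\alpha^{-2}N|\ell^su|_F^2 .
\end{equation}
If $(P+S_j)u=g$ and $g'=2Pu-g$, then
$\norm{u}_{\ell^{2s}P}\le\norm{g}_{\ell^{2s}/P}$ and, with a constant $c>0$,
\begin{equation}\label{eq:step}
 \norm{g'}_{\ell^{2s}/P}^2+c\,|\ell^su|_F^2\le(1-c/N)\norm{g}_{\ell^{2s}/P}^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first bound in (\ref{eq:two}) follows from $P\le N\kappa$ and
(\ref{eq:face}). Since $\kappa\ge h/r$ and $1/(Nh)=N/\alpha^2$, we have
$\ell^{18}/P\lesssim\alpha^{-2}Nr\ell^{20}\lesssim\alpha^{-2}N\ell^{2s}$. The second
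bound then follows from Lemma \ref{lem:weights}. Next, $g'=(P-S_j)u$ gives
\[
 \norm{g}_{\ell^{2s}/P}^2-\norm{g'}_{\ell^{2s}/P}^2=4\Re(S_ju,\ell^{2s}u)
 \gtrsim|\ell^su|_F^2\gtrsim N^{-1}\norm{g}_{\ell^{2s}/P}^2,
\]
where we used (\ref{eq:two}) in the last step. This proves (\ref{eq:step}), and
the bound for $u$ follows from $2Pu=g+g'$.
\end{proof}

We now study the response of the exchange to a single source $\varphi$. With
$m^{-1}:=0$, define for $k\ge0$
\begin{equation}\label{eq:impulse}
\begin{aligned}
 (P+S_1)u_1^k&=m^{k-1}+\delta_{k0}\varphi,\\
 (P+S_2)u_2^k&=2Pu_1^k-m^{k-1},\qquad m^k:=(P-S_2)u_2^k .
\end{aligned}
\end{equation}
We compare it with the implicit Euler sequence
\begin{equation}\label{eq:euler}
 y^k:=\Psi_k\varphi,\qquad
 \Psi_k:=2\big[(P+2S_1+2S_2)^{-1}P\big]^{k+1}P^{-1}.
\end{equation}
The matrices $\Psi_k$ are symmetric. Their entries are nonnegative, because
$P+2S_1+2S_2$ is an M-matrix.

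\begin{lemma}\label{lem:key}
If $c_0$ is small enough, then
\[
 \sum_{k\ge0}\theta^{-2k}\Big(\norm{u_1^k-y^k}_{\kappa\ell^4}
 +\norm{u_2^k-y^k}_{\kappa\ell^4}\Big)
 \lesssim\alpha^{-1/2}\norm{\varphi}_{1/(\kappa\ell^4)} .
\]
\end{lemma}
\begin{proof}
Let $\omega:=\ell^6$, so that $\omega P\approx N\kappa\ell^4$, and let
$\Phi:=\norm{\varphi}_{1/(\omega P)}$. We apply Lemma \ref{lem:step} with $s=-3$ to
the steps of (\ref{eq:impulse}). Testing the Euler step with $y^k/\omega$ and
using (\ref{eq:weights}) and (\ref{eq:two}) gives in the same way
\[
 (1+c/N)\norm{y^k}^2_{P/\omega}+c\,|\ell^{-3}y^k|_F^2\le\norm{y^{k-1}}^2_{P/\omega},
\]
where the right-hand side is $4\Phi^2$ for $k=0$. For small $c_0$ we obtain
\begin{equation}\label{eq:energy}
 \sum_k\theta^{-8k}\Big(|\ell^{-3}u_1^k|_F^2+|\ell^{-3}u_2^k|_F^2+|\ell^{-3}y^k|_F^2
 +\frac1N\norm{m^k}_{1/(\omega P)}^2\Big)\lesssim\Phi^2 .
\end{equation}

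Put $e_j^k:=u_j^k-y^k$. We denote generating functions by dropping the
superscript, as in $u_1=\sum_ku_1^kz^k$, and evaluate them on $|z|=\theta^{-4}$.
With $w:=1-z\ne0$, equations (\ref{eq:impulse}) and (\ref{eq:euler}) become
\begin{gather*}
 2P(u_2-u_1)=wm,\qquad wm+2S_1u_1+2S_2u_2=2\varphi,\\
 wPy+2(S_1+S_2)y=2\varphi .
\end{gather*}
Since $m=(P-S_2)u_2$, subtraction gives
\[
 wPe_2+2S_1e_1+2S_2e_2=wS_2u_2,\qquad e_2=e_1+\tfrac w2P^{-1}m .
\]
We test the first equation with $\omega e_2$ and insert the second:
\begin{equation}\label{eq:virial}
 w\norm{e_2}_{\omega P}^2+\Sigma
 =w(S_2u_2,\omega e_2)-\bar w(S_1e_1,\omega P^{-1}m),
\end{equation}
where $\Sigma:=2\sum_j(S_je_j,\omega e_j)$. By (\ref{eq:weights}) and (\ref{eq:two})
with $s=3$ we have $|\Sigma|\lesssim\Re\Sigma$ and
$\norm{e_2}^2_{\omega P}\lesssim N\Re\Sigma$. Moreover $\Re w\ge-Cc_0/N$. For small
$c_0$ the real part of the left-hand side of (\ref{eq:virial}) is thus at least
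$\frac12\Re\Sigma$. Hence $|\Sigma|$, and then also $|w|\norm{e_2}_{\omega P}^2$, is
bounded by a multiple of the modulus of the right-hand side. The factor $|w|$
cancels, and Young's inequality gives
\[
 \norm{e_2}_{\omega P}^2\lesssim\norm{S_2u_2}_{\omega/P}^2
 +\norm{S_1e_1}_{\omega^3/P}\norm{m}_{1/(\omega P)} .
\]
We integrate over the circle and use Parseval's identity, the second bound in
(\ref{eq:two}) with $s=-3$, and (\ref{eq:energy}). The result is
\begin{equation}\label{eq:l2}
 \sum_k\theta^{-8k}\norm{e_2^k}_{\omega P}^2
 \lesssim(\alpha^{-2}+\alpha^{-1})N\Phi^2\lesssim\alpha^{-1}N\Phi^2 .
\end{equation}
The same bound holds for $e_1$. Indeed
$P(e_2^k-e_1^k)=\delta_{k0}\varphi-S_1u_1^k-S_2u_2^k$, the last two terms are
estimated as before, and $\omega^2\lesssim h^{-1/2}$ gives
$\norm{\varphi}_{\omega/P}^2\lesssim\alpha^{-1}N\Phi^2$. In terms of $\kappa\ell^4$,
estimate (\ref{eq:l2}) reads
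\[
 \sum_k\theta^{-8k}\norm{e_j^k}^2_{\kappa\ell^4}
 \lesssim(\alpha N)^{-1}\norm{\varphi}^2_{1/(\kappa\ell^4)} .
\]
Since $\sum_k\theta^{4k}\le N/c_0$, the Cauchy--Schwarz inequality finishes the
proof.
\end{proof}

\subsection{Analysis of the multi subdomain iteration}
We fix an arbitrary schedule and a final time $T$. Below, maxima are taken
over the finitely many solves up to time $T$, and no estimate depends on $T$.
If a solve of $\OM_i$ has depth $d$ and result $\lambda$, then $O_i\lambda$ is the
source which each face receives from the other faces. We define nodewise
\[
 \hat f_i:=\max_{\text{solves of }\OM_i}\theta^{-d}|O_i\lambda|,\qquad
 \hat f:=\sum_i\hat f_i .
\]
We measure the initial error by
\begin{equation}\label{eq:eps0}
 \varepsilon_0:=\max_{i,F}\norm{P^{-1}(g^{(0)}_{i,F}-g^*_{i,F})}_{\kappa\ell^4}.
\end{equation}

Consider one solve of $\OM_i$, of depth $d$, and one of its faces $F$, shared
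with $\OM_j$. The message it reads on $F$ is either initial or comes from a
solve of $\OM_j$, which in turn read a message on $F$. Going back in this way
we obtain a chain of solves numbered $0,1,\dots,n$, alternating between $\OM_i$
and $\OM_j$, of which the last reads an initial message. Solve number $\nu$ has
depth at least $d-\nu$, and solve number $n$ has depth one. Hence $n\ge d-1$.

Let $\lambda_\nu$, $g_\nu$ and $f_\nu$ be the result, the incoming message and the
source of solve $\nu$ on $F$. Let $K_\nu$ be $(P+S_i^F)^{-1}$ for even $\nu$ and
$(P+S_j^F)^{-1}$ for odd $\nu$, and put $C_\nu:=2PK_\nu-I$. Then
$\lambda_\nu=K_\nu(g_\nu+f_\nu)$ and $g_{\nu-1}=C_\nu g_\nu+2PK_\nu f_\nu$, so that
\[
 \lambda_0=K_0f_0+\sum_{\nu=1}^nK_0C_1\cdots C_{\nu-1}\,2PK_\nu f_\nu
 +K_0C_1\cdots C_ng_n .
\]
Because $PC_\nu^\top=C_\nu P$, the transpose of the matrix in front of $f_\nu$,
$\nu\ge1$, is $K_\nu C_{\nu-1}\cdots C_1\,2PK_0$. Comparing with
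(\ref{eq:impulse}), we see that the transposed coefficient of $f_\nu$ maps
$\varphi$ to $u_1^k$ if $\nu=2k$ and to $u_2^k$ if $\nu=2k+1$. We split off the
monotone part and write
\begin{equation}\label{eq:split}
 \lambda_0=\sum_{\nu=0}^n\Psi_{\lfloor\nu/2\rfloor}f_\nu+\theta^d\xi .
\end{equation}
We have $|f_\nu|\le\theta^{d-\nu}\hat f_i$ for even $\nu$ and
$|f_\nu|\le\theta^{d-\nu}\hat f_j$ for odd $\nu$. We test $\xi$ with an arbitrary
$\varphi$ and use Lemma \ref{lem:key} for the source terms. By Lemma
\ref{lem:step} with $s=3$, the term with $g_n$ has $\kappa\ell^4$-norm
$\lesssim\theta^n\varepsilon_0$ for small $c_0$. Doing this on every face of $\OM_i$
defines $\xi$ on $\Gamma_i$, and we obtain
\begin{equation}\label{eq:Z}
 Z:=\max_{\text{solves}}\norm{\xi}_{\kappa\ell^4}
 \lesssim\alpha^{-1/2}\norm{\hat f}_{1/(\kappa\ell^4)}+\varepsilon_0 .
\end{equation}

It remains to bound $\hat f$ by $Z$. Define $v\ge0$ on each face by
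$v:=\sum_k\theta^{-2k-2}\Psi_k\hat f$. The series converges for small $c_0$, by
the decay of the Euler sequence. Since $\Psi_k\ge0$, equation (\ref{eq:split})
shows that every solve satisfies
\begin{equation}\label{eq:pointwise}
 \theta^{-d}|\lambda|\le v+|\xi| .
\end{equation}
Each interface node belongs to two subdomains, so Lemma \ref{lem:envelope}
implies
\begin{equation}\label{eq:fhat}
 \hat f\le Ov+2ZE_4 .
\end{equation}
On the other hand, summing the Euler recurrence gives
$\hat f=\theta^2(S_i^F+S_j^F)v-\frac12(1-\theta^2)Pv$ on each face. The block
diagonal part of $S$ is $S+O$, and (\ref{eq:fhat}) therefore becomes
\[
 \theta^2Sv-(1-\theta^2)\big(O+\tfrac12P\big)v\le2ZE_4 .
\]
We multiply by $v\ge0$ and sum over the nodes. As $\ell^2\lesssim N$, we have
$(Ov,v)\le\norm{v}_\kappa^2\lesssim\norm{v}_P^2$, and (\ref{eq:global}) gives
\[
 (1-\theta^2)\norm{v}_P^2\lesssim c_0\norm{v}_{\kappa\ell^{-2}}^2\lesssim c_0(Sv,v).
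\]
We now fix $c_0$ so small that all earlier requirements hold and these terms
can be absorbed. Then
\[
 \norm{v}_{\kappa\ell^{-2}}^2\lesssim(Sv,v)\lesssim
 Z\norm{E_4}_{\ell^2/\kappa}\norm{v}_{\kappa\ell^{-2}},
\]
that is, $\norm{v}_{\kappa\ell^{-2}}\lesssim Z$. We insert this into
(\ref{eq:fhat}) and use Lemma \ref{lem:envelope} with $q=-2$ to find
$\norm{\hat f}_{1/(\kappa\ell^4)}\lesssim Z$. Thus (\ref{eq:Z}) reads
$Z\lesssim\alpha^{-1/2}Z+\varepsilon_0$, and $Z\lesssim\varepsilon_0$ once $\alpha$ is
large enough. By (\ref{eq:pointwise}),
$\norm{\lambda}_{\kappa\ell^{-2}}\lesssim\theta^d\varepsilon_0$ for every solve. Finally
$\kappa\ell^{-2}\ge h/(r\ell^2)\gtrsim h$, so this norm dominates the $L^2$ norm on
the interface. Since $T$ was arbitrary, we arrive at our main result.

\begin{theorem}\label{thm:conv}
In the setting of Section \ref{sec:disc} there are constants
$\alpha_0,c_0,C>0$, independent of $h$ and of the schedule, with the following
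property. If $P$ is given by (\ref{eq:P}) with $\alpha\ge\alpha_0$, then every solve
of depth $d$ in Algorithm \ref{algo} satisfies
\[
 \norm{\lambda_i^{(t)}-\lambda_h}_{L^2(\Gamma_i)}
 \le C\Big(1-\frac{c_0}\alpha\sqrt h\Big)^d\varepsilon_0,
\]
with $\varepsilon_0$ from (\ref{eq:eps0}). In particular the algorithm converges to
the discrete solution whenever each subdomain is active infinitely often and
$s_{i,F}(t)\to\infty$, even if the delays are unbounded and messages are
skipped, repeated or read out of order.
\end{theorem}

\section{Conclusion}
At a cross point, Robin parameters which are optimized face by face can make
an asynchronous Schwarz method diverge, already for the Poisson equation.
Asynchronous convergence is nevertheless compatible with the optimized rate:
the parameter (\ref{eq:P}) gives the factor $1-O(\sqrt h)$ for all delays on
general polygonal decompositions. Our proof is two-dimensional, it uses the
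discrete maximum principle, and its constants depend on the decomposition. We
have not decided whether one common constant parameter is safe for the
isotropic Laplacian, a case which Theorem \ref{thm:div} does not cover.

\Appendix
\section*{Proof of the bound for the entries of $O$}
We prove (\ref{eq:kernel}). Related factorization estimates for planar
networks can be found in \cite{chelkak}. Fix $\OM_i$ and one of its faces $F$.
The nodes of $\overline\OM_i$ which are not on $\partial\OM_i$ are called interior;
they form a connected graph. For $y\in F$, let $K_y$ be the adjacent cell and
$\mu_y$ the weight of their link. Let $w_F$ be discrete harmonic in the
interior, $0$ on $F$ and $1$ on all other sides. Then $0<w_F\le1$ off $F$, and
\[
 \kappa_i(y)=\mu_yw_F(K_y).
\]
We call a node $z$ \emph{remote} from $F$ if $\dist(z,F)\ge c_*r(z)$. Here
$c_*>0$ is any fixed constant, and the constants below may depend on it.

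\begin{lemma}\label{lem:cap}
Let $z$ be an interior node remote from $F$, and $d:=\dist(z,F)$. Let
$D(z):=\{x:\dist(x,F)\ge c'd,\ |x-z|\le C'd\}$ with suitable constants $c',C'$.
If $v=0$ on $\partial\OM_i\setminus F$ and $v\ge1$ along a path of interior nodes
from $z$ to a cell adjacent to $F$, then the energy of $v$ on the links in
$D(z)$ is $\gtrsim1$.
\end{lemma}
\begin{proof}
If $d\lesssim h$, then $z$ is within $O(h)$ of a vertex. It is joined to
$\partial\OM_i\setminus F$ by a bounded number of links which avoid $F$, and the
claim is clear. Otherwise there is a Lipschitz domain $D'\subset\OM_i$ of diameter
$\approx d$ and uniform shape, at distance $\gtrsim d$ from $F$, which contains the
points of $\OM_i$ within $cd$ of $z$ and whose boundary contains a segment of
$\partial\OM_i\setminus F$ of length $\gtrsim d$. For small $d$ the node $z$ is near an
endpoint of $F$ and we take a truncated sector there; for $d\gtrsim1$ we take a
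fixed domain. We interpolate $v$ as in Lemma \ref{lem:hardy} and extend it from
$D'$ to the plane. Every circle about $z$ with radius between $cd/2$ and $cd$
contains a point where $v\ge1$. Integrating the one-dimensional Sobolev
inequality over these circles gives
$1\lesssim d^{-2}\norm{v}^2_{L^2(D')}+|v|^2_{H^1(D')}$, and Friedrichs' inequality
removes the first term.
\end{proof}

\begin{lemma}\label{lem:remote}
If $z$ is remote from $F$ and $y\in F$, then $w_F(z)\gtrsim1$ and
$(\Hext_i\delta_y)(z)\lesssim\kappa_i(y)$.
\end{lemma}
\begin{proof}
We write $w=w_F$ and may assume that $z$ is interior, so that $w(z)<1$. Let
$\eta$ be a cutoff with $\eta=1$ on $D(z)$, $\eta=0$ on $F$ and
$a_i(\eta,\eta)\lesssim1$. The function $w$ is harmonic or maximal at every node
off $F$. Hence $a_i(w,\eta^2/w)\ge0$, where $\eta^2/w:=0$ on $F$. On a link $xx'$
off $F$ we have
\[
 (w_x-w_{x'})\Big(\frac{\eta_x^2}{w_x}-\frac{\eta_{x'}^2}{w_{x'}}\Big)
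 =(\eta_x-\eta_{x'})^2-\Big(\eta_x\sqrt{\frac{w_{x'}}{w_x}}
 -\eta_{x'}\sqrt{\frac{w_x}{w_{x'}}}\Big)^2,
\]
and on a link to $F$ the last square is absent. In $D(z)$ this square is at
least $(\log w_x-\log w_{x'})^2$. The energy of $\log w$ in $D(z)$ is therefore
$\lesssim1$. By the minimum principle, $w\le w(z)$ along some path from $z$ to
$F$. Lemma \ref{lem:cap}, applied to $\log w/\log w(z)$, gives
$|\log w(z)|\lesssim1$.

For the second claim let $G$ be $\Hext_i\delta_y$ in the interior and zero on
$\partial\OM_i$. Then $a_i(G,\psi)=\mu_y\psi(K_y)$ for all real $\psi$ which vanish
on $\partial\OM_i$. Put $\phi:=G/w$ off $F$, $\tau:=\phi(z)>0$ and
$\phi_\tau:=\min(\phi,\tau)$. Since $w$ is harmonic, summation over the links off
$F$ yields
\begin{align*}
 \sum\mu_{xx'}w_xw_{x'}(\phi_{\tau,x}-\phi_{\tau,x'})^2
 &\le\sum\mu_{xx'}w_xw_{x'}(\phi_x-\phi_{x'})(\phi_{\tau,x}-\phi_{\tau,x'})\\
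 &=a_i(G,w\phi_\tau)\le\tau\kappa_i(y).
\end{align*}
The function $G-\tau w$ is harmonic at all interior nodes except $K_y$, zero on
$F$ and negative on the other sides. By the maximum principle, $\phi\ge\tau$ along
some path of interior nodes from $z$ to $K_y$. The nodes of $D(z)$ are remote
from $F$ with a smaller constant $c_*$, so $w\gtrsim1$ there. Lemma
\ref{lem:cap}, applied to $\phi_\tau/\tau$, gives $\tau^2\lesssim\tau\kappa_i(y)$.
Hence $G(z)\le\tau\lesssim\kappa_i(y)$.
\end{proof}

Now let $y\in F$ and $x\in F'$, where $F'\ne F$ is another face of $\OM_i$, and put
$u:=\Hext_i\delta_y$. We have $\dist(\cdot,F)+\dist(\cdot,F')\gtrsim r$, and at
interior nodes both distances are $\gtrsim h$. Let $U$ be the set of interior
nodes with $\dist(\cdot,F')<\dist(\cdot,F)-2h$. An interior node outside $U$ which
is adjacent to $U$ or equal to $K_x$ has comparable distances to $F$ and $F'$. It
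is thus remote from both faces, and Lemma \ref{lem:remote} gives
$u\lesssim\kappa_i(y)w_{F'}$ there. The boundary nodes adjacent to $U$ are not on
$F$, so $u$ vanishes at them. By the maximum principle the same inequality holds
in $U$, and hence in any case at $K_x$. Therefore
\[
 (O_i)_{xy}=\mu_xu(K_x)\lesssim\kappa_i(y)\,\mu_xw_{F'}(K_x)=\kappa_i(x)\kappa_i(y),
\]
and summation over $i$ proves (\ref{eq:kernel}).

\begin{thebibliography}{99}

\bibitem{chan}
{\sc T.~F. Chan and T.~P. Mathew}, {\em The interface probing technique in
domain decomposition}, SIAM J. Matrix Anal. Appl., 13 (1992), pp.~212--238.

\bibitem{chazan}
{\sc D. Chazan and W. Miranker}, {\em Chaotic relaxation}, Linear Algebra
Appl., 2 (1969), pp.~199--222.

\bibitem{chelkak}
{\sc D. Chelkak}, {\em Robust discrete complex analysis: a toolbox}, Ann.
Probab., 44 (2016), pp.~628--683.

\bibitem{chniti}
{\sc C. Chniti, F. Nataf, and F. Nier}, {\em Improved interface conditions for
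2D domain decomposition with corners: a theoretical determination}, Calcolo,
45 (2008), pp.~111--147.

\bibitem{elhaddad}
{\sc M. El~Haddad, J.~C. Garay, F. Magoul\`es, and D.~B. Szyld}, {\em
Synchronous and asynchronous optimized Schwarz methods for one-way subdivision
of bounded domains}, Numer. Linear Algebra Appl., 27 (2020), e2279.

\bibitem{egh}
{\sc R. Eymard, T. Gallou\"et, and R. Herbin}, {\em Finite volume methods}, in
Handbook of Numerical Analysis VII, North-Holland, 2000, pp.~713--1020.

\bibitem{frommer}
{\sc A. Frommer and D.~B. Szyld}, {\em On asynchronous iterations}, J. Comput.
Appl. Math., 123 (2000), pp.~201--216.

\bibitem{ganderos}
{\sc M.~J. Gander}, {\em Optimized Schwarz methods}, SIAM J. Numer. Anal., 44
(2006), pp.~699--731.

\bibitem{gh1}
{\sc M.~J. Gander and S. Hajian}, {\em Analysis of Schwarz methods for a
hybridizable discontinuous Galerkin discretization}, arXiv:1404.4518, 2014.

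\bibitem{gh2}
{\sc M.~J. Gander and S. Hajian}, {\em Analysis of Schwarz methods for a
hybridizable discontinuous Galerkin discretization: the many subdomain case},
arXiv:1603.04073, 2016.

\bibitem{kwok}
{\sc M.~J. Gander and F. Kwok}, {\em Best Robin parameters for optimized
Schwarz methods at cross points}, SIAM J. Sci. Comput., 34 (2012),
pp.~A1849--A1879.

\bibitem{garay}
{\sc J.~C. Garay, F. Magoul\`es, and D.~B. Szyld}, {\em Synchronous and
asynchronous optimized Schwarz methods for Poisson's equation in rectangular
domains}, Electron. Trans. Numer. Anal., 55 (2022), pp.~744--791.

\bibitem{lions}
{\sc P.-L. Lions}, {\em On the Schwarz alternating method. III: a variant for
nonoverlapping subdomains}, in Third International Symposium on Domain
Decomposition Methods for Partial Differential Equations, SIAM, 1990,
pp.~202--223.

\bibitem{msv}
{\sc F. Magoul\`es, D.~B. Szyld, and C. Venet}, {\em Asynchronous optimized
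Schwarz methods with and without overlap}, Numer. Math., 137 (2017),
pp.~199--227.

\bibitem{qin}
{\sc L. Qin and X. Xu}, {\em On a parallel Robin-type nonoverlapping domain
decomposition method}, SIAM J. Numer. Anal., 44 (2006), pp.~2539--2558.

\bibitem{simon}
{\sc B. Simon}, {\em The bound state of weakly coupled Schr\"odinger operators
in one and two dimensions}, Ann. Physics, 97 (1976), pp.~279--288.

\bibitem{widlund}
{\sc A. Toselli and O. Widlund}, {\em Domain Decomposition Methods: Algorithms
and Theory}, Springer, Berlin, 2005.

\bibitem{yamazaki}
{\sc I. Yamazaki, E. Chow, A. Bouteiller, and J. Dongarra}, {\em Performance of
asynchronous optimized Schwarz with one-sided communication}, Parallel
Comput., 86 (2019), pp.~66--81.

\end{thebibliography}
\end{document}
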